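# Necessary and sufficient conditions for the classification of chaotic synchronization using ICO learning

Claude

*Autonomous unpublished manuscript*

**Abstract**: We determine when the weight of an *Input-Correlations (ICO) learning* unit, driven by the peaks of two chaotic oscillators, is static. For hyperbolic chaos with fluctuating inter-peak intervals, and for all filter frequencies outside a discrete set, the weight is bounded if and only if the two peak trains coincide. Otherwise it drifts linearly or diffuses. Inverting or delaying the stimulus turns this into an exact test for in-phase, anti-phase and lag synchronization of the peaks. For distorted synchronization, we compute the diffusion constant of the weight in the slow-filter limit. Under a non-degeneracy condition on the periods, it vanishes if and only if the oscillators are phase synchronized, at any locking ratio and with any amount of distortion. These results replace a numerically observed signature by proved criteria, and they show that the signature in its original form does not identify anti-phase synchronization.

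## 1. INTRODUCTION

Hebb proposed that a synapse is strengthened when one neuron repeatedly helps to fire another [1]. The *ICO learning* rule of Porr and Wörgötter [2] is a differential version of this idea, in which one filtered input is correlated with the derivative of another. Its response to a single pair of pulses is known in closed form [2, 3], and it has been implemented in optoelectronic hardware [4]. For spike-timing rules in general, the mean drift of a weight is the integral of the learning window against the spike correlation function [5].

Chaotic oscillators can synchronize in several ways. Their peaks may coincide, follow each other at a fixed lag [6], or merely keep a bounded phase difference [7]. Phase synchronization can be detected from event times using localized sets [8]. Signed areas, of which the ICO weight is an example, are used as indicators of lead and lag [9].

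Deka [10] proposed the ICO weight as a classifier of these states. In simulations of a parity-time symmetric Duffing pair [11] at two parameter values, the weight was constant for distorted anti-phase chaos and erratic for desynchronized quasiperiodic motion. A classifier also needs the converse: what does a static weight imply about the oscillators? The drift formula of [5] cannot answer this, since zero mean drift is a single equation that many unsynchronized pairs satisfy. To our knowledge, no converse has been available.

We prove two. Theorem 1 shows that, for chaotic inputs, a bounded weight forces every reference peak to coincide with a stimulus peak and vice versa. Theorem 2 shows that, for slow filters, the distinction between a static and a diffusing weight is exactly the distinction between phase synchronization and its absence. The reduction to periodic orbits follows Livšic [12], and the limit theorems that we use are classical. The main new step is to glue homoclinic orbits so as to obtain a linear relation between the two peak trains, and then to show that this relation must be equality.

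Section 2 describes the learning rule and the hypotheses. Section 3 contains the theorems and their proofs, and Section 4 summarizes their scope.

## 2. MATHEMATICAL MODEL

Let $t_k$ be the times of the local maxima of the reference $x_0(t)$, and $s_j$ those of the stimulus $x_1(t)$. The peak trains are $\mu_0=\sum_k\delta_{t_k}$ and $\mu_1=\sum_j\delta_{s_j}$. We write $N_i(t)$ for the number of peaks of $x_i$ in $(0,t]$, and assume that the number of peaks per unit time is bounded. We use the filter of [10],

$$h(t)=\frac{e^{-at}\sin bt}{b}\quad(t\ge0),\qquad \Omega=2\pi f,\quad a=\frac{\Omega}{2Q},\quad b=\sqrt{\Omega^2-a^2},\tag{1}$$

with $h=0$ for $t<0$ and with $Q>1/2$ fixed. It satisfies $\ddot h+2a\dot h+\Omega^2h=\delta_0$. The stimulus weight obeys

$$\frac{dw}{dt}=\eta\,u_1\frac{du_0}{dt},\qquad u_i=h*\mu_i,\qquad \eta>0.\tag{2}$$

We call the weight *static* if it is bounded for $t\ge0$. Discarding the peaks before $t=0$ changes $w$ by a bounded amount. Interchanging the oscillators changes $w$ into $-w$ plus a bounded term, as integration by parts shows.

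One pair of peaks contributes $\eta W(t_k-s_j)$ to the weight, where [2, 3]

$$W(\tau)=\int h(t+\tau)\dot h(t)\,dt=\frac{\operatorname{sgn}(\tau)\,h(|\tau|)}{4a}.\tag{3}$$

Indeed, $W$ is odd, it solves the homogeneous filter equation for $\tau>0$, and $W'(0)=\int\dot h^2=1/(4a)$. Since $h$ decays exponentially,

$$w(t)-w(0)=\eta\sum_{0<t_k\le t}\ \sum_jW(t_k-s_j)+O(1).\tag{4}$$

We first quantify the plateau that [10] attributes to the absence of overlap between the filtered signals.

**Proposition 1.** *Suppose the trains start after $t=0$, the stimulus peaks are at least $d$ apart, and $|t_k-s_j|\ge\Delta$ for all $k,j$. With $\Delta_l=\Delta+ld$,*

$$\int_0^t|\dot w|\le\frac{2\eta N_0(t)}{a^2}\sum_{l\ge0}(1+a\Delta_l)e^{-a\Delta_l}.$$

*Proof.* We have $|h(t)|\le te^{-at}$ and $|\dot h(t)|\le(1+at)e^{-at}$. Integration gives $\int|h(t+\tau)\dot h(t)|\,dt\le a^{-2}(1+a|\tau|)e^{-a|\tau|}$, which decreases with $|\tau|$. Sum this over the stimulus peaks on either side of each reference peak. ∎

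A fast filter thus gives an exponentially flat weight for any pair whose peaks stay apart, whatever their phase relation. To learn what an exactly static weight means, we use two hypotheses.

**(H1) Hyperbolic chaos.** The dynamics is a smooth flow on a compact, transitive, locally maximal hyperbolic set $\Lambda$ that contains no equilibrium and is not a single orbit. The signals $x_i$ are smooth functions of the state, and $\dot x_i$ and $\ddot x_i$ do not vanish together on $\Lambda$.

The set $\Lambda$ may be an attractor or a horseshoe. By compactness, the intervals between successive peaks are bounded above and bounded away from zero.

For an invariant probability measure $\mathbb P$ on $\Lambda$, let $\rho_i>0$ be the mean rate of peaks. The autocorrelation measure of $\mu_i$ is $C_i=\rho_i\delta_0+C_i^\circ$. Here the autocorrelogram $C_i^\circ(I)$ is the mean number, per unit time, of ordered pairs of distinct peaks of $x_i$ whose time difference lies in $I$.

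**(H2) Fluctuating intervals.** For some invariant $\mathbb P$ there are $M,\kappa>0$ such that, for $i=0,1$ and every interval $I$ of length at most 1 centred at any $\tau$,

$$C_i^\circ(I)\le M(1+|\tau|)^M|I|^\kappa.$$

Autocorrelograms with bounded densities satisfy (H2), and so do many singular ones. The hypothesis concerns each oscillator separately and assumes no relation between them.

We use Bowen's coding [13]. Orbits of $\Lambda$ are described by sequences $\xi$ in a mixing subshift of finite type, and each symbol corresponds to a block of time. Move the ends of the blocks by locally constant amounts so that no peak falls on an end. The number of peaks in block 0 then depends on finitely many symbols. By the implicit function theorem, there is $\theta<1$ with the following property.

**(C)** If two sequences agree at positions $-k,\dots,k$, with $k$ large, then the duration of block 0 and the peak times within it differ by $O(\theta^k)$.

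Below, $\theta<1$ and $C$ denote constants that may change from line to line. We also use the following standard results [12, 14–16].

**(L)** Consider a Hölder function of $\xi$ with zero mean under a Gibbs measure, such as the physical measure of a hyperbolic attractor. Its sums along the flow satisfy the functional central limit theorem. The limiting variance is zero if and only if the function sums to zero over every periodic orbit, and in that case the sums are uniformly bounded.

## 3. RESULTS AND DISCUSSION

We begin with exact synchronization.

**Theorem 1.** *Assume (H1) and (H2).*

*(a) If $\mu_0=\mu_1$ on every orbit of $\Lambda$, the weight is static for every $f$.*

*(b) Otherwise there is a set $\mathcal E$, finite in every bounded interval, such that for $f\notin\mathcal E$ the weight is unbounded along every trajectory whose $\omega$-limit set contains $\Lambda$. Moreover, for each Gibbs measure, either $w(t)/t\to D\ne0$ almost surely, or $w(t)/\sqrt t$ converges in distribution to a Gaussian with positive variance.*

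*Proof.* In case (a), $u_0=u_1$, so $w-\eta u_0^2/2$ is constant. We prove (b) in five steps.

*Step 1: periodic orbits.* Let $X$ be a periodic orbit of period $L$, and put $\omega_k=2\pi k/L$. Let $Z_i(\omega_k)=\sum e^{-i\omega_kt}$, summed over the peak times $t$ of $x_i$ in one period. The filter has Fourier transform $\hat h(\omega)=(\Omega^2-\omega^2+2ia\omega)^{-1}$. By Parseval's identity, the mean of $\dot w$ on $X$ is

$$D_X=-\frac{2\eta}{L^2}\sum_{k\ge1}\frac{\omega_k\,\operatorname{Im}\big(Z_0\overline{Z_1}\big)(\omega_k)}{\Omega^4-(2-Q^{-2})\omega_k^2\Omega^2+\omega_k^4}.\tag{5}$$

This is a meromorphic function of $\Omega^2$ in the complex plane. The $k$th denominator has simple zeros at $\omega_k^2e^{\pm i\phi}$, where $\cos\phi=1-1/(2Q^2)$. These zeros are non-real and are different for different $k$. Hence either $D_X$ has finitely many zeros in each bounded interval of $f$, or all its residues vanish, which means that

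$$\operatorname{Im}\big(Z_0\overline{Z_1}\big)(\omega_k)=0\quad\text{for all }k.\tag{6}$$

In Steps 2–4 we suppose that (6) holds on every periodic orbit, and deduce that $\mu_0=\mu_1$.

*Step 2: a linear relation between the trains.* Fix a periodic word $p$ of duration $T$, containing $n_i$ peaks of $x_i$. For each word $A$ such that $pAp$ is admissible, consider the homoclinic orbit $\cdots ppApp\cdots$, with time measured from the start of $A$. These orbits together are dense in $\Lambda$. Denote their trains by $\mu_i^A$, and set

$$\nu_i^A=(\delta_0-\delta_T)*\mu_i^A.$$

Label the peaks of $x_i$ in increasing order as $y_j$, and put $y_j'=y_{j-n_i}+T$. By (C),

$$\nu_i^A=\sum_{j\in\mathbb Z}(\delta_{y_j}-\delta_{y_j'}),\qquad |y_j-y_j'|\le C\theta^{|j|},\qquad |y_j|\le C(1+|j|).\tag{7}$$

We call a measure of this form a *dipole sum*. Its Fourier transform is analytic in a strip around the real axis. Its convolution with a smooth, compactly supported function decays exponentially.

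Take two such words $A,A'$, and write $P_i=\hat\nu_i^A$ and $R_i=\hat\nu_i^{A'}$. Consider the periodic orbit with repeating word

$$A\,p^K A'\,p^{K^2}.$$

Its period $L$ is of order $K^2$. By (C), the time from the start of $A$ to the start of $A'$ is $L_K=KT+c+o(1)$, with $c$ independent of $K$.

At a harmonic $\omega$ of this orbit, $(1-e^{-i\omega T})Z_i(\omega)$ is the sum of $e^{-i\omega y_j}-e^{-i\omega y_j'}$ over one period. Cut the period in the middle of each run of $p$. In each of the two pieces, the peak times differ by $O(\theta^{K})$ from those of the corresponding homoclinic orbit. There are $O(K^2)$ peaks, and the omitted tails of (7) are exponentially small. Therefore, uniformly for bounded harmonics,

$$(1-e^{-i\omega T})Z_i(\omega)=P_i(\omega)+e^{-i\omega L_K}R_i(\omega)+O(K^2\theta^K).\tag{8}$$

Fix $\omega$ with $\omega T/2\pi$ irrational, and fix $z$ with $|z|=1$. Choose a sequence $K\to\infty$ along which $e^{-i\omega L_K}\to z$. The harmonic nearest to $\omega$ differs from it by $O(K^{-2})$, while $L_K=O(K)$. The phase factor at that harmonic therefore also tends to $z$. Equations (6) and (8) give

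$$\operatorname{Im}\Big[(P_0+zR_0)\overline{(P_1+zR_1)}\Big]=0\quad\text{for all }|z|=1.$$

The coefficient of $z$ must vanish. By continuity in $\omega$,

$$\overline{P_1}\,R_0=\overline{P_0}\,R_1\quad\text{on the real axis}.\tag{9}$$

Taking $A'=A$ shows in particular that $P_0\overline{P_1}$ is real.

We can choose $A$ so that $P_0\not\equiv0$. Otherwise $\mu_0$ would be $T$-periodic on a dense set of orbits, hence on all orbits, contradicting (H2). Fix such an $A$. With a tilde denoting time reflection, define the dipole sums

$$J_i=\tilde\nu_i^A*(\delta_0-\delta_T).$$

Equation (9) states that

$$J_1*\mu_0=J_0*\mu_1\tag{10}$$

on the homoclinic orbit of $A'$, for every $A'$. After smoothing with a test function, both sides depend continuously on the initial state. So (10) holds on every orbit of $\Lambda$.

*Step 3: the two transforms are proportional.* Smooth (10) with a test function and take the autocorrelation of each side under $\mathbb P$. As the test function is arbitrary,

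$$J_1*\tilde J_1*C_0=J_0*\tilde J_0*C_1.\tag{11}$$

The convolution of dipole $j$ with reflected dipole $k$ has four atoms. They can be grouped into two dipoles of length at most $C\theta^n$, where $n=\max(|j|,|k|)$, lying within distance $C(1+n)$ of the origin. There are $O(1+n)$ pairs $(j,k)$ for each $n$. Thus $J_i*\tilde J_i$ is the derivative of an integrable function $E_i$, which is a sum of signed indicator functions of these short intervals. Integrating (11) gives, almost everywhere,

$$\rho_0E_1-\rho_1E_0=\text{const}+E_0*C_1^\circ-E_1*C_0^\circ.\tag{12}$$

The right side is continuous. Indeed, each interval contributes a continuous function, because $C_i^\circ$ has no atoms. By (H2), on any bounded set the contributions with a given $n$ total $O((1+n)^{M+1}\theta^{\kappa n})$, so the series converges locally uniformly.

The left side is locally constant, up to null sets, away from the closure of the set of endpoints of the intervals. These endpoints are differences of atoms of $J_i$. The atoms form a locally finite set that approaches a $T$-periodic set in each tail. Their differences can therefore accumulate only on a locally finite set, and the closure is countable.

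A continuous function that is locally constant off a countable closed set has countable range, and so is constant. Hence $\rho_0J_1*\tilde J_1=\rho_1J_0*\tilde J_0$, which gives

$$\rho_0|P_1|^2=\rho_1|P_0|^2.$$

On an interval where $P_0\neq0$, the ratio $P_1/P_0$ is real and continuous, and its square is $\rho_1/\rho_0$. It is therefore a real constant $\lambda\ne0$. By analyticity, $P_1=\lambda P_0$ on the whole real axis.

*Step 4: the trains coincide.* The zeros of $P_0$ are isolated, so (9) gives $R_1=\lambda R_0$ for every $A'$. By density, $\mu_1-\lambda\mu_0$ is $T$-periodic on every orbit.

If this measure is nonzero, it has atoms at some times $t$, $t+T$ and $t+2T$. Two of these times are peaks of the same oscillator, and they differ by exactly $T$ or $2T$. By (H2), this event has probability zero. So $\mu_1=\lambda\mu_0$ almost surely, and $\lambda=1$ because all atoms have unit mass.

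Now take a dense orbit. On it, $\mu_1-\mu_0$ is periodic, and some sequence of its translates tends to zero, because the orbit approaches one on which $\mu_1=\mu_0$. A periodic measure with this property is zero. By continuity, $\mu_1=\mu_0$ throughout $\Lambda$.

*Step 5: conclusion.* In case (b), Steps 2–4 show that (6) fails on some periodic orbit $X$. Let $\mathcal E$ be the set of $f$ at which $D_X=0$, and take $f\notin\mathcal E$. A trajectory whose $\omega$-limit set contains $\Lambda$ follows $X$ arbitrarily closely for arbitrarily long times. By (4), its weight is unbounded.

Finally, let $G(\xi)=\eta\sum W(t_k-s_j)$, summed over all $s_j$ and over the $t_k$ in block 0. This function is Hölder, by (C) and the exponential decay of $W$ and $W'$. Its sum over $X$ is $LD_X\ne0$. If its Gibbs mean is nonzero, the ergodic theorem gives linear drift. If the mean is zero, (L) gives a Gaussian limit with positive variance. ∎

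Applying Theorem 1 to the stimulus $\pm x_1(t-\ell)$ gives the classifier.

**Corollary.** *Fix a sign and a delay $\ell$, and assume (H1) and (H2) for $x_0$ and $\pm x_1$. For all $f$ outside a discrete set, the unit with stimulus $\pm x_1(t-\ell)$ is static along a forward-dense orbit if and only if the maxima of $x_0$ occur exactly at the maxima ($+$) or minima ($-$) of $x_1$, delayed by $\ell$.*

Thus $(+,0)$ tests for in-phase synchronization of the peaks, $(-,0)$ for anti-phase synchronization, and $(+,\ell)$ for lag synchronization. The unit used in [10] is $(+,0)$. Under these hypotheses it is unbounded for $f\notin\mathcal E$ even when $x_1=-x_0$ exactly, although Proposition 1 shows that its growth can be too slow to see.

Some condition like (H2) is necessary. Suppose the stimulus consists of two copies of the reference train, shifted by $\pm\ell$. With $g(t)=u_0(t-\ell)\dot u_0(t)$,

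$$\dot w/\eta=\frac{d}{dt}\big[u_0(t)u_0(t+\ell)\big]+g(t)-g(t+\ell),$$

so the weight is static for every filter. This stimulus has the rigid interval $2\ell$, which (H2) excludes. Such behaviour is atypical, as the next statement shows by the energy method of Kaufman [17].

**Proposition 2.** *In the symbolic model, displace the $l$th peak of block 0 by $\varepsilon\sum_{k\ge0}2^{-k}V_{l,\xi_{-k}\cdots\xi_k}$, and likewise in every block. Let the $V$'s be independent and uniform on $[-1,1]$. For every small $\varepsilon>0$, the displaced train satisfies (C), and for almost every choice of the $V$'s it satisfies (H2).*

*Proof.* Property (C) is immediate. Use the Markov measure of maximal entropy on sequences. Let $\tau(\xi)$ be the time between two specified distinct peaks, in blocks 0 and $n\ge0$, and restrict to sequences for which both exist. Draw $\xi$ and $\xi'$ independently.

Consider the word of length $2k+1$ centred at $n$ in $\xi$. Except with probability $O(\theta^k)$, uniformly in $n$, it differs from the words centred at 0 and $n$ in $\xi'$ and, if $n>0$, from the word centred at 0 in $\xi$. The last claim holds because, given the earlier symbols, only one word makes the two equal.

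Outside this exceptional event, $\tau(\xi)-\tau(\xi')$ contains a term $\varepsilon2^{-k}V$ whose variable appears nowhere else. So $|\tau(\xi)-\tau(\xi')|\le\delta$ has probability at most $C\theta^k+2^k\delta/\varepsilon$. Optimizing in $k$ bounds this by a positive power of $\delta$. For some $\gamma>0$, the expectation of $|\tau(\xi)-\tau(\xi')|^{-\gamma}$ is therefore bounded uniformly in $n$.

Let $e_n$ be this expectation over $\xi,\xi'$ with the $V$'s fixed. Then $\sum_n e_n/(1+n^2)<\infty$ almost surely, and

$$\Pr(\tau\in I)\le|I|^{\gamma/2}e_n^{1/2}\le C(1+n)|I|^{\gamma/2}.$$

Only $n\le C(1+|\tau_0|)$ contribute to an interval centred at $\tau_0$. Summing over these $n$ and the finitely many peak labels gives (H2). ∎

We now turn to distorted synchronization. Let each phase advance by $2\pi$ per peak. Phase synchronization in the sense of [7] then means that $m_0N_0(t)-m_1N_1(t)$ is bounded for some positive integers $m_0,m_1$. The individual peaks may be displaced by any bounded amount.

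For this test we feed the unit with the centred trains $\mu_i-\rho_i\,dt$, starting at $t=0$. For each fixed filter, centring changes $w$ only by a bounded amount.

**Theorem 2.** *(a) Suppose that, as $\Omega\to0$, the processes $\sqrt\Omega\,[N_i(\zeta/\Omega)-\rho_i\zeta/\Omega]$ converge jointly in distribution to a planar Brownian motion $(B_0(\zeta),B_1(\zeta))$ with covariance matrix $\Gamma$. Then $\Omega^3[w(\zeta/\Omega)-w(0)]$ converges in distribution to a process $\eta Y(\zeta)$ with*

$$\lim_{\zeta\to\infty}\frac{\operatorname{Var}Y(\zeta)}{\zeta}=\frac{Q^3}{4}\det\Gamma.\tag{13}$$

*If $\det\Gamma=0$, the variance of $Y$ is bounded.*

*(b) Under (H1), the assumption of (a) holds for every Gibbs measure. Suppose also that the periods of the periodic orbits are not a fixed linear combination of their two peak counts. Then $\det\Gamma=0$ if and only if the oscillators are phase synchronized on $\Lambda$.*

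The extra condition in (b) holds as soon as two periodic orbits with the same peak counts have different periods. Part (a) needs no hyperbolicity. For example, it covers independent oscillators with Brownian phase diffusion, for which $\Gamma$ is diagonal and $\det\Gamma>0$.

*Proof.* (a) Let $h_*$ be the filter with $\Omega=1$, so that $h(t)=\Omega^{-1}h_*(\Omega t)$. For a path $(B_0,B_1)$ starting at zero, define

$$U_i(\zeta)=\int_0^\zeta h_*'(\zeta-\zeta')B_i(\zeta')\,d\zeta',\qquad Y(\zeta)=\int_0^\zeta U_1U_0'.$$

Since $U_0'=B_0+\int_0^\zeta h_*''(\zeta-\zeta')B_0(\zeta')\,d\zeta'$, the map from the path to $Y$ is continuous in the uniform norm on bounded intervals. When it is applied to the rescaled counts, integration by parts gives $U_i(\zeta)=\Omega^{3/2}u_i(\zeta/\Omega)$, and hence $\eta Y(\zeta)=\Omega^3[w(\zeta/\Omega)-w(0)]$. The continuous mapping theorem proves convergence.

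If $\Gamma_{00}=0$, then $Y=0$. Otherwise write $B_1=\lambda B_0+B^\perp$, where $\lambda=\Gamma_{01}/\Gamma_{00}$ and $B^\perp$ is independent of $B_0$, with variance rate $\det\Gamma/\Gamma_{00}$. Then

$$Y=\frac{\lambda}{2}U_0^2+\int_0^\zeta U^\perp U_0'.$$

The first term has bounded variance and is uncorrelated with the second. The second vanishes if $\det\Gamma=0$. In general its variance is the double integral of the product of the covariances of $U^\perp$ and $U_0'$. These covariances decay exponentially and become stationary. So the variance, divided by $\zeta$, tends to

$$\frac{\det\Gamma}{2\pi}\int\omega^2|\hat h_*|^4\,d\omega=\det\Gamma\int W_*^2,$$

where $W_*$ is the window (3) for $h_*$. With $a=1/(2Q)$ we have $\int h_*^2=1/(4a)$, so $\int W_*^2=1/(32a^3)=Q^3/4$.

(b) The centred counts in one block are Hölder functions of $\xi$. Applying (L) to their linear combinations gives the joint convergence. It also shows that $\det\Gamma=0$ if and only if

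$$c_0(N_0-\rho_0t)+c_1(N_1-\rho_1t)$$

is bounded on $\Lambda$ for some $(c_0,c_1)\ne0$. In that case, a periodic orbit of period $L$ with peak counts $n_0,n_1\ge1$ satisfies

$$c_0n_0+c_1n_1=(c_0\rho_0+c_1\rho_1)L.$$

The extra condition forces $c_0\rho_0+c_1\rho_1=0$. Hence $c_0N_0+c_1N_1$ is bounded and $c_0/c_1=-n_1/n_0$ is a negative rational number, which is phase synchronization. Conversely, if $m_0N_0-m_1N_1$ is bounded, then $\Gamma$ vanishes in the direction $(m_0,-m_1)$. ∎

It remains to consider the quasiperiodic case. The standard small-divisor argument shows that diffusion does not occur there.

**Proposition 3.** *Let $x_i(t)=X_i(\vartheta+\varrho t,\,t)$, where the $X_i$ are smooth on $\mathbb R^2/\mathbb Z^2$ and $\dot x_i,\ddot x_i$ never vanish together. Suppose the distance $\|k\varrho\|$ to the nearest integer is at least $ck^{-q}$ for all $k\ge1$, with $c>0$ and $q<2$, as holds for almost every $\varrho$. Then $w(t)=Dt+O(1)$. If $X_0$ depends only on one angle and $X_1$ only on the other, then $D=0$.*

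*Proof.* Choose a smooth, compactly supported $\chi$ with $\sum_n\chi(t-n)=1$, and set $G(\vartheta)=\eta\sum_{k,j}\chi(t_k)W(t_k-s_j)$. By (4),

$$w(n)=\sum_{0\le l<n}G(\vartheta+l\varrho)+O(1).$$

The peak times are smooth in $\vartheta$ with uniformly bounded derivatives, and $W'$ is Lipschitz with exponential decay. So $G'$ is Lipschitz and $\hat G_k=O(k^{-2})$.

For $K\le k<2K$, the points $k\varrho$ modulo 1 are separated from each other and from zero by at least a constant times $K^{-q}$. Thus $\sum_{K\le k<2K}\|k\varrho\|^{-1}=O(K^q\log 2K)$. It follows that $\sum_{k\ne0}|\hat G_k|/\|k\varrho\|$ converges, which bounds the partial sums of $G-\hat G_0$. In the last case the lags are uniformly distributed, so $D=\eta\rho_0\rho_1\int W=0$. ∎

Two unrelated periodic oscillators can therefore give a static weight for every filter. The chaos assumed in Theorem 1 is what excludes this false positive. Under the hypotheses stated above, the classification is as follows.

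| Dynamics | Fixed filter, $f\notin\mathcal E$ | Slow-filter limit $Y$ |
|---|---|---|
| Chaotic, peaks coincide | Bounded | Bounded variance |
| Chaotic, phase synchronized, peaks do not coincide | Drifts or diffuses | Bounded variance |
| Chaotic, not phase synchronized | Drifts or diffuses | Diffuses at the rate (13) |
| Quasiperiodic | $Dt+O(1)$ for every $f$ | Zero |

## 4. CONCLUSION

The *ICO learning* rule classifies chaotic synchronization at two levels. With any filter frequency outside a discrete set, a static weight is equivalent to exact coincidence of the peaks, and inverted or delayed inputs then identify anti-phase and lag synchronization. In the slow-filter limit, the absence of diffusion is equivalent to phase synchronization, however distorted. The plateau of a fast filter is produced by any pair of signals whose peaks stay apart.

The criteria concern long times, and Theorem 2 takes the slow-filter limit before the long-time limit. We have not verified (H1), (H2) or the assumptions of Proposition 3 for the Duffing pair of [10, 11]. Proposition 1 needs none of them, and the unboundedness in Theorem 1 needs only one suitable horseshoe in the limit set of the trajectory. Since a finite union of the exceptional sets is still discrete, a single filter frequency also serves a finite ensemble. The static weights then mark exactly the members whose peaks coincide with those of the reference.
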